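\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\s}{\sigma}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\sA}{\mathbb{A}}
\newcommand{\sB}{\mathbb{B}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\BA}{\mathfrak{B}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\Sorts}{\mathcal{S}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\wit}{\mathit{wit}}
\newcommand{\Lim}{\mathrm{Lim}}

\begin{document}

\title{Unicorns and the exact range of smoothness over arbitrary signatures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Unicorns and the exact range of smoothness}
\institute{}
\maketitle

\begin{abstract}
Przybocki, Toledo, Zohar, and Barrett proved that, over a countable signature,
stably finite and finitely smooth theories are smooth. It follows that there are
no \emph{unicorns} over such a signature, that is, no stably infinite and
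strongly finitely witnessable theories that fail to be smooth. We find the exact
form of both theorems for signatures of any infinite cardinality $\lambda$. The
sorts can be enlarged to prescribed cardinalities in all such theories if and
only if each prescribed infinite cardinal $\mu$ is at least
$\min\{\lambda,d^{\aleph_0}\}$, where $d$ is $\aleph_0$ plus the number of
prescribed cardinals below $\mu$. For finitely many sorts, the threshold is
$\min\{\lambda,2^{\aleph_0}\}$. We construct a unicorn with one sort and
$\aleph_1$ symbols. We also describe the spectra of strongly finitely
witnessable theories without assuming stable infiniteness.
\end{abstract}

\section{Introduction}

Suppose a formula has models in which the sorts take any sufficiently large
finite sizes. Which infinite sizes can they take? This question comes up in
theory combination for Satisfiability Modulo Theories (SMT), because models of
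two theories can be merged only when their shared sorts have equal
cardinalities. The Nelson--Oppen method~\cite{NO} arranges this by asking both
theories to be stably infinite. The polite method~\cite{RRZ,JB} puts the whole
burden on one theory, which must be strongly finitely witnessable and
\emph{smooth}. Smoothness says that the shared sorts in a model of a
quantifier-free formula can be enlarged, independently of each other, to any
cardinalities.

Toledo, Zohar, and Barrett~\cite{TZB} gave the name \emph{unicorn} to a theory
that is stably infinite and strongly finitely witnessable but not smooth, and
they conjectured that there are none. Przybocki, Toledo, Zohar, and Barrett
proved this for countable signatures~\cite[Theorem~2]{PTZB}. They deduced it
from a more general result: over a countable signature, every stably finite and
finitely smooth theory is smooth~\cite[Theorem~3]{PTZB}. They left open whether
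countability is needed there. Przybocki, Toledo, and
Zohar~\cite[Theorem~7]{PTZ} later showed that it is, by a counterexample with
$2^{\aleph_0}$ function symbols. That theorem does not say which instances of
smoothness survive, and it does not address witnessability.

Our main result, Theorem~\ref{thm-main}, identifies the surviving instances for
every cardinality of the signature and every set of sorts. For countable
signatures it gives back the two theorems of~\cite{PTZB}. For at most
$2^{\aleph_0}$ sorts, it says that smoothness can fail only when some sort is to
receive an infinite cardinality below both $2^{\aleph_0}$ and the cardinality of
the signature. So the usual L\"owenheim--Skolem requirement, that the model be
as large as the signature, disappears from the continuum upward. For larger sets
of sorts there is a second obstruction, which depends on how many different
cardinalities are prescribed. We prove that there are no others.

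Two further results complement this. Theorem~\ref{thm-unicorn} gives, in ZFC, a
one-sorted unicorn with $\aleph_1$ symbols, the least possible number. Its
witness function reads only the variables of its input.
Theorem~\ref{thm-boxes} removes stable infiniteness from the hypotheses
of~\cite[Theorem~2]{PTZB}. It extends that theorem even for the countable
signatures used in SMT, where it yields a complete list of the possible spectra.

As in~\cite{PTZB}, our models are Skolem hulls in the style of Ehrenfeucht and
Mostowski~\cite{EM}. In place of Ramsey's theorem, we use iterated limits in a
chain of complete Boolean algebras. The idea of controlling cardinalities by
projections along such a chain is due to Koppelberg~\cite{Kop} and
Shelah~\cite{Sh1026}, who studied ultraproducts of finite sets. Ultraproducts
alone cannot give our theorem, since an infinite ultraproduct of finite sets has
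a cardinality $\mu$ with $\mu^{\aleph_0}=\mu$~\cite{Sh70}. An earlier transfer
theorem from finite to infinite sizes, for two cardinals at least as large as
the theory, is in~\cite{Sh75}.

Section~\ref{sec-prelim} fixes terminology. Section~\ref{sec-main} states the
main theorem and proves its positive half. Section~\ref{sec-sharp} builds the
counterexamples that give the negative half, and Section~\ref{sec-conclusion}
concludes. Two technical lemmas are proved in the appendix.

\section{Preliminaries}\label{sec-prelim}

\subsection{Many-sorted first-order logic}

We follow the conventions of~\cite{PTZB}, but signatures may have any
cardinality. The set of sorts of a signature $\Sigma$ is $\Sorts_\Sigma$, and
$|\Sigma|$ counts its sorts, function symbols, and predicate symbols. A
structure $\sA$ gives each sort $\s$ a nonempty domain $\s^\sA$. An
interpretation $\A$ is a structure together with values for the variables. A
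theory $\T$ is a set of sentences, and $\T$-models and $\T$-interpretations are
those that satisfy it. An \emph{arrangement} $\delta_V$ on a finite set $V$ of
variables is the conjunction of the equalities and disequalities that describe a
partition of the variables of each sort in $V$.

We use the compactness theorem and the following form of Skolemization. The
proofs of \cite[Proposition~2.3.5 and Lemma~2.3.6]{Marker} apply unchanged to
many sorts.

\begin{lemma}\label{lem-skolem}
Let $\T$ be a $\Sigma$-theory, and let $\lambda\ge|\Sigma|$ be infinite. There
are a signature $\Sigma^*\supseteq\Sigma$ with the same sorts and with
$|\Sigma^*|\le\lambda$, and a $\Sigma^*$-theory $\T^*\supseteq\T$, such that
every sort has a constant, every $\T$-model expands to a $\T^*$-model, and every
substructure of a $\T^*$-model is elementary.
\end{lemma}

\subsection{Model-theoretic properties}

Fix a nonempty set $S\subseteq\Sorts_\Sigma$. All notions below are taken with
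respect to $S$. A \emph{size} is a function from $S$ to the nonzero cardinals.
Sizes are ordered pointwise, and a size is \emph{finite} if all its values are.
The size of $\A$ is $\s\mapsto|\s^\A|$. The \emph{spectrum}
$\Spec_\T(\varphi)$ is the class of sizes of the $\T$-interpretations that
satisfy $\varphi$.

\begin{definition}
In each item, the condition is required for all quantifier-free $\varphi$ and
all $\kappa'\in\Spec_\T(\varphi)$. The theory $\T$ is
\begin{itemize}
\item \emph{stably infinite} if some member of $\Spec_\T(\varphi)$ has only
infinite values;
\item \emph{stably finite} if $\Spec_\T(\varphi)$ contains a finite size
$n\le\kappa'$;
\item \emph{finitely smooth} if, for each finite size $n$ that is at least
$\kappa'$ on the sorts where $\kappa'$ is finite, some member of
$\Spec_\T(\varphi)$ agrees with $n$ on those sorts;
\item \emph{smooth at} a size $\kappa$ if $\kappa'\le\kappa$ implies
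$\kappa\in\Spec_\T(\varphi)$.
\end{itemize}
It is \emph{smooth} if it is smooth at every size.
\end{definition}

\begin{definition}\label{def-sfw}
Let $S$ be finite. The theory $\T$ is \emph{strongly finitely witnessable} if
there is a function $\wit$ from quantifier-free formulas to quantifier-free
formulas such that, for every $\varphi$:
\begin{enumerate}
\item[(i)] $\varphi$ is $\T$-equivalent to $\exists\bar w.\,\wit(\varphi)$,
where $\bar w$ lists the variables of $\wit(\varphi)$ that are not in $\varphi$;
\item[(ii)] if $\delta_V$ is an arrangement and $\wit(\varphi)\land\delta_V$ is
$\T$-satisfiable, then this formula holds in a $\T$-interpretation where each
element of each sort in $S$ is the value of one of its variables.
\end{enumerate}
\end{definition}

One normally also requires $\wit$ to be computable, which has no standard
meaning when there are uncountably many formulas. Our results do not depend on
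how this is resolved. The positive results never use computability. Each witness
we construct has the form $\wit(\varphi)=\varphi\land\vartheta$, where
$\vartheta$ lies in a fixed countable subsignature and is computed from the list
of variables of $\varphi$.

\subsection{Notation}

We let $\N=\{0,1,\dots\}$ and $\cont=2^{\aleph_0}$. The successor of a cardinal
$\mu$ is $\mu^+$. Homomorphisms of Boolean algebras are only required to
preserve the finitary operations.

\section{The exact range of smoothness}\label{sec-main}

The following condition turns out to govern smoothness.

\begin{definition}
For a size $\kappa$ and an infinite cardinal $\mu$, let
\[
d_\kappa(\mu)=\aleph_0+\bigl|\{\kappa(\s):\s\in S,\ \kappa(\s)<\mu\}\bigr|.
\]
For an infinite cardinal $\lambda$, we call $\kappa$
\emph{$\lambda$-admissible} if every infinite value $\mu$ of $\kappa$ satisfies
\[
\mu\ \ge\ \min\bigl\{\lambda,\ d_\kappa(\mu)^{\aleph_0}\bigr\}.
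\]
\end{definition}

\begin{theorem}\label{thm-main}
Let $S$ be a nonempty set of sorts, $\kappa$ a size, and $\lambda\ge|S|$ an
infinite cardinal. Consider theories over signatures $\Sigma$ with
$S\subseteq\Sorts_\Sigma$ and $|\Sigma|\le\lambda$. The following are
equivalent.
\begin{enumerate}
\item[(a)] The size $\kappa$ is $\lambda$-admissible.
\item[(b)] Every stably finite and finitely smooth theory is smooth at $\kappa$.
\end{enumerate}
If $S$ is finite, they are also equivalent to the following.
\begin{enumerate}
\item[(c)] Every stably infinite and strongly finitely witnessable theory is
smooth at $\kappa$.
\end{enumerate}
\end{theorem}

Every size is $\aleph_0$-admissible, so $\lambda=\aleph_0$ gives
\cite[Theorems~2 and~3]{PTZB}. If $|S|\le\cont$, then
$d_\kappa(\mu)^{\aleph_0}=\cont$ for all $\mu$, and the condition simplifies.

\begin{corollary}
If $|S|\le\cont$, then (b) holds if and only if every infinite value of $\kappa$
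is at least $\min\{\lambda,\cont\}$. For finite $S$, the same is true of (c).
\end{corollary}

\begin{example}
No single threshold works for all sets of sorts. Given an infinite cardinal
$\nu$, choose $\mu>\nu$ of countable cofinality with $\mu=\aleph_\mu$. Let
$\kappa$ take each cardinal from $\nu$ to $\mu$, inclusive, exactly once. Then
$d_\kappa(\mu)=\mu$, and $\mu^{\aleph_0}>\mu$ by K\"onig's theorem. So $\kappa$
is not $\mu^+$-admissible, although all its values are at least $\nu$.
\end{example}

The positive half of Theorem~\ref{thm-main} rests on a transfer theorem for a
single formula.

\begin{theorem}\label{thm-transfer}
Let $\T$ be a $\Sigma$-theory, $\varphi$ a $\Sigma$-formula,
$\lambda\ge|\Sigma|$ an infinite cardinal, and $\kappa$ a $\lambda$-admissible
size. Suppose there is a finite size $b\le\kappa$ such that $\Spec_\T(\varphi)$
contains every finite size $n$ with $b\le n\le\kappa$. Then
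$\kappa\in\Spec_\T(\varphi)$.
\end{theorem}

This gives (a)$\Rightarrow$(b). Indeed, if $\Spec_\T(\varphi)$ has a member
below $\kappa$, then it has a finite member $b\le\kappa$ by stable finiteness,
and it contains every finite $n\ge b$ by finite smoothness. We prove
(a)$\Rightarrow$(c) in Section~\ref{sec-boxes} and the converses in
Section~\ref{sec-necessity}.

\subsection{Motivating the proof}

Suppose there are two sorts, that $\kappa(\s_1)=\cont$ and
$\kappa(\s_2)=\cont^+$, and that $\lambda$ is much larger. We would like to add
$\kappa(\s_i)$ distinct constants of sort $\s_i$ and take their Skolem hull. The
hull may have too many elements of sort $\s_1$, for two reasons. First, a term
of sort $\s_1$ can contain constants of sort $\s_2$. In~\cite{PTZB}, this is
handled by making the value of the term depend only on the relative order of
those constants. Second, there are $\lambda$ function symbols.

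In this example, the second problem has an easy solution. There are only
countably many finite sizes, and we can fix one model for each. A function
symbol has at most $\cont$ possible behaviors across these models, so in effect
there are only $\cont$ symbols.

Now suppose the infinite values of $\kappa$ form a long increasing sequence
$(\mu_\alpha)_{\alpha<\theta}$. We need one integer parameter for each $\alpha$,
so our finite models are indexed by $\N^\theta$. The number of possible
behaviors can then be far larger than $\mu_0$. We will arrange that a term whose
sort is meant to have cardinality $\mu_\alpha$ depends on only countably many
parameters, all of index at most $\alpha$. This leaves at most
$d_\kappa(\mu_\alpha)^{\aleph_0}$ behaviors. To get countable dependence, we
replace arbitrary subsets of $\N^\theta$ by regular open ones. To remove the
parameters above $\alpha$, we use projections.

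\subsection{Boolean algebras, projections, and limits}\label{sec-ba}

Our basic tool is the following extension theorem.

\begin{lemma}[Sikorski~\cite{Sik}]\label{lem-sikorski}
A homomorphism from a subalgebra of a Boolean algebra $\mathfrak A$ into a
complete Boolean algebra extends to all of $\mathfrak A$.
\end{lemma}

Fix an ordinal $\theta$, and give $\Omega=\N^\theta$ the product topology, with
$\N$ discrete. Let $\BA$ be the complete Boolean algebra of regular open subsets
of $\Omega$, ordered by inclusion. For $\alpha\le\theta$, let $\BA_\alpha$
consist of the sets $O\times\N^{\theta\setminus\alpha}$ with $O$ regular open in
$\N^\alpha$. This is a subalgebra of $\BA$. It is isomorphic to the regular open
algebra of $\N^\alpha$, so it is complete. The $\BA_\alpha$ increase from
$\BA_0=\{0,1\}$ to $\BA_\theta=\BA$.

In a product of countable discrete spaces, every family of disjoint nonempty
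open sets is countable~\cite[Chapter~II, Section~1]{Kunen}. A regular open set
is the supremum of any maximal disjoint family of basic open sets inside it.
Therefore
\begin{equation}\label{eq-card}
|\BA_\alpha|\le(|\alpha|+\aleph_0)^{\aleph_0}.
\end{equation}
For $\alpha<\theta$ and $q\in\N$, let
$e_{\alpha,q}=\{x\in\Omega:x_\alpha=q\}$. This set is clopen and belongs to
$\BA_{\alpha+1}$.

Systems of projections of the following kind are the main device
of~\cite{Kop,Sh1026}, and we claim no novelty for their existence.
Appendix~\ref{app-proj} gives a short proof.

\begin{lemma}\label{lem-proj}
There are homomorphisms $\pi_\alpha:\BA\to\BA_\alpha$, for $\alpha\le\theta$,
such that:
\begin{enumerate}
\item[(P1)] $\pi_\alpha$ is the identity on $\BA_\alpha$;
\item[(P2)] $\pi_\alpha\circ\pi_\beta=\pi_\alpha$ whenever $\alpha\le\beta$;
\item[(P3)] $\pi_\alpha(e_{\alpha,q})=0$ for all $\alpha<\theta$ and $q\in\N$.
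\end{enumerate}
\end{lemma}

We also need a Boolean-valued analogue of the limit along an ultrafilter.

\begin{lemma}\label{lem-lim}
For each $\alpha<\theta$, there is a homomorphism $\BA^\N\to\BA_\alpha$, written
$(a_m)_m\mapsto\Lim^\alpha_m\,a_m$, such that:
\begin{enumerate}
\item[(L1)] if $\pi_\alpha(a_m)=a$ for all large $m$, then
$\Lim^\alpha_m\,a_m=a$;
\item[(L2)] $\Lim^\alpha_m\,\pi_\beta(a_m)=\Lim^\alpha_m\,a_m$ whenever
$\alpha\le\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
The eventually constant sequences form a subalgebra of $\BA_\alpha^\N$, on which
taking the eventual value is a homomorphism. Extend it to
$\ell:\BA_\alpha^\N\to\BA_\alpha$ by Lemma~\ref{lem-sikorski}, and let
$\Lim^\alpha_m\,a_m=\ell((\pi_\alpha(a_m))_m)$. Then (L1) is immediate, and (L2)
follows from (P2).\qed
\end{proof}

These properties give a \emph{deletion rule}. Consider an expression
\[
\pi_\gamma\,\Lim^{\beta_1}_{m_1}\cdots\Lim^{\beta_k}_{m_k}\,a(m_1,\dots,m_k),
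\qquad \gamma\le\beta_1\le\dots\le\beta_k .
\]
If $a$ does not depend on $m_j$, then deleting $\Lim^{\beta_j}_{m_j}$ does not
change the value. Indeed, this operator acts as $\pi_{\beta_j}$ by (L1), and the
operator to its left absorbs $\pi_{\beta_j}$ by (L2) or (P2).

\subsection{The proof of Theorem~\ref{thm-transfer}}

Add the existential closure of $\varphi$ to $\T$. Then $\T$ has a model of each
finite size between $b$ and $\kappa$, and it suffices to find a $\T$-model of
size $\kappa$. We may assume that $\kappa$ is not finite. List its distinct
infinite values in increasing order as $(\mu_\alpha)_{\alpha<\theta}$. Note that
\begin{equation}\label{eq-d}
d_\kappa(\mu_\alpha)=|\alpha|+\aleph_0\le\mu_\alpha .
\end{equation}
A sort $\s\in S$ has \emph{level} $\alpha$ if $\kappa(\s)=\mu_\alpha$. We use
the notation of Section~\ref{sec-ba} for this $\theta$, and we take $\Sigma^*$
and $\T^*$ from Lemma~\ref{lem-skolem}.

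For $x\in\Omega$, define a finite size $n_x$ between $b$ and $\kappa$ by
\[
n_x(\s)=\begin{cases}
b(\s)+x_\alpha&\text{if $\s$ has level $\alpha$},\\
\kappa(\s)&\text{if $\kappa(\s)$ is finite}.
\end{cases}
\]
Choose a $\T^*$-model $\sA_x$ in which each $\s\in S$ has domain
$\{0,\dots,n_x(\s)-1\}$. Extend $\Sigma^*$ to $\Sigma^+$ by adding a constant
$\underline m_\s$ of sort $\s$ for all $\s\in S$ and $m\in\N$. Interpret it in
$\sA_x$ as $\min\{m,n_x(\s)-1\}$. We still have $|\Sigma^+|\le\lambda$.

The clopen subsets of $\Omega$ form a subalgebra both of the power set
$\mathcal P(\Omega)$ and of $\BA$. By Lemma~\ref{lem-sikorski}, there is a
homomorphism $h:\mathcal P(\Omega)\to\BA$ that fixes every clopen set. For a
$\Sigma^+$-sentence $\psi$, let
\[
\|\psi\|=h(\{x\in\Omega:\sA_x\vDash\psi\}).
\]

Next, order $I=\{(\alpha,\xi):\alpha<\theta,\ \xi<\mu_\alpha\}$
lexicographically, and call $\alpha$ the \emph{level} of the index
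$(\alpha,\xi)$. Extend $\Sigma^+$ to $\Sigma'$ by adding a constant $c_{\s,i}$
of sort $\s$ whenever $\s\in S$ and $i\in I$ have the same level. We assign
truth values to $\Sigma'$-sentences in the manner of an iterated ultrapower.

\begin{definition}
Let $\psi$ be a $\Sigma'$-sentence. Choose indices $i_1<\dots<i_k$ that include
all those occurring in $\psi$, and let $\alpha_1\le\dots\le\alpha_k$ be their
levels. For $\bar m\in\N^k$, let $\psi[\bar m]$ be the result of replacing every
$c_{\s,i_j}$ by $\underline{m_j}_{\,\s}$. We use the same notation for terms.
Define
\[
v(\psi)=\pi_0\,\Lim^{\alpha_1}_{m_1}\cdots\Lim^{\alpha_k}_{m_k}\,
\|\psi[\bar m]\|\ \in\ \{0,1\}.
\]
\end{definition}

By the deletion rule, $v(\psi)$ does not depend on the choice of indices.

\begin{lemma}\label{lem-model}
There is a $\Sigma'$-structure $\sB$ that satisfies exactly the sentences $\psi$
with $v(\psi)=1$.
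\end{lemma}
\begin{proof}
Finitely many sentences can be evaluated using a common list of indices, and all
the operators involved are homomorphisms. Hence $v$ commutes with the
propositional connectives. If $\psi$ is unsatisfiable, then so is each
$\psi[\bar m]$, and $v(\psi)=0$. Thus $\{\psi:v(\psi)=1\}$ is finitely
satisfiable and contains each sentence or its negation. Apply compactness.\qed
\end{proof}

A $\Sigma^*$-sentence that holds in every $\sA_x$ holds in $\sB$. So
$\sB\vDash\T^*$, and $|\s^\sB|=\kappa(\s)$ whenever $\kappa(\s)$ is finite. Let
$\sB^-$ be the substructure consisting of the values of the closed
$\Sigma'$-terms. It is elementary for $\Sigma^*$-formulas by
Lemma~\ref{lem-skolem}, so it has both of these properties too.

For the rest of the proof, fix a sort $\s$ of level $\alpha$, and write
$\underline m$ for $\underline m_\s$. We must show that
$|\s^{\sB^-}|=\mu_\alpha$.

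\begin{lemma}\label{lem-lower}
If $i<j$ are indices of level $\alpha$, then $v(c_{\s,i}=c_{\s,j})=0$.
\end{lemma}
\begin{proof}
The value is
$\pi_0\,\Lim^\alpha_m\,\Lim^\alpha_{m'}\,\|\underline m=\underline{m'}\|$. Let
$m'>m$. If $\underline m=\underline{m'}$ holds in $\sA_x$, then
$x_\alpha\le n_x(\s)-1\le m$. Hence
$\|\underline m=\underline{m'}\|\le e_{\alpha,0}\lor\dots\lor e_{\alpha,m}$, and
$\pi_\alpha$ sends this to $0$ by (P3). By (L1), the inner limit is $0$ for
every $m$.\qed
\end{proof}

For the upper bound, let $t$ be a closed $\Sigma'$-term of sort $\s$. Let
$i_1<\dots<i_k$ be the indices that occur in $t$, with levels
$\alpha_1,\dots,\alpha_k$, and suppose that exactly the first $r$ have level at
most $\alpha$. The \emph{low part} of $t$ is $(i_1,\dots,i_r)$. The \emph{trace}
of $t$ is the function $F_t:\N^{r+1}\to\BA_{\alpha+1}$ given by
\[
F_t(m_1,\dots,m_r,p)=\pi_{\alpha+1}\,
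\Lim^{\alpha_{r+1}}_{m_{r+1}}\cdots\Lim^{\alpha_k}_{m_k}\,
\|t[\bar m]=\underline p\|.
\]
The next lemma adapts to terms Shelah's observation that a projection makes one
Boolean ultrapower of $\N$ an initial segment of another; see
\cite[Section~0]{Sh1026}.

\begin{lemma}\label{lem-trace}
If $t$ and $t'$ have the same low part and the same trace, then $v(t=t')=1$.
\end{lemma}
\begin{proof}
Now let $i_1<\dots<i_k$ list the indices that occur in $t$ or $t'$, so that the
first $r$ form the common low part. Fix $m_1,\dots,m_r$. For a sentence $\psi$
whose indices are in this list, let
\[
G(\psi)=\pi_{\alpha+1}\,
\Lim^{\alpha_{r+1}}_{m_{r+1}}\cdots\Lim^{\alpha_k}_{m_k}\,\|\psi[\bar m]\|.
\]
The map $G$ commutes with the propositional connectives. By the deletion rule
and the equality of the traces, $G(t=\underline p)=G(t'=\underline p)$ for all
$p$.

For $q\in\N$, let $\chi_q$ say that $\s$ has exactly $b(\s)+q$ elements. It
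holds in $\sA_x$ exactly when $x_\alpha=q$. Since $h$ fixes clopen sets,
$\|\chi_q\|=e_{\alpha,q}$. The deletion rule and (P1) then give
$G(\chi_q)=e_{\alpha,q}$. Consider the sentence $\psi$ given by
\[
\Bigl(\chi_q\land\bigwedge_{p<b(\s)+q}
(t=\underline p\leftrightarrow t'=\underline p)\Bigr)\rightarrow t=t' .
\]
Every $\psi[\bar m]$ holds in every $\sA_x$, so $G(\psi)=1$. Each biconditional
has value $1$ as well, and therefore $e_{\alpha,q}\le G(t=t')$. The sets
$e_{\alpha,q}$, for $q\in\N$, cover $\Omega$. So $G(t=t')=1$.

This holds for all $m_1,\dots,m_r$. By (L2), or by (P2) if $r=0$, we may insert
$\pi_{\alpha+1}$ after the first $r$ limits in the definition of $v(t=t')$.
Hence $v(t=t')=1$.\qed
\end{proof}

\begin{proof}[Theorem~\ref{thm-transfer}]
Lemma~\ref{lem-lower} gives $|\s^{\sB^-}|\ge\mu_\alpha$. For the reverse
inequality, Lemma~\ref{lem-trace} lets us count low parts and traces.
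By~\eqref{eq-d}, there are $\sum_{\beta\le\alpha}\mu_\beta=\mu_\alpha$ indices
of level at most $\alpha$, so there are at most $\mu_\alpha$ low parts.

We bound the number of traces in two ways. A trace is a function from some
$\N^{r+1}$ to $\BA_{\alpha+1}$. By~\eqref{eq-card} and~\eqref{eq-d}, there are
at most $d_\kappa(\mu_\alpha)^{\aleph_0}$ such functions. Also, $F_t$ is
determined by the expression obtained from $t$ by replacing each $c_{\rho,i_j}$
with the pair $(\rho,j)$, because the sort $\rho$ determines the level
$\alpha_j$. There are at most $\lambda$ such expressions. Since $\kappa$ is
$\lambda$-admissible, one of these two bounds is at most $\mu_\alpha$.

Thus $|\s^{\sB^-}|=\mu_\alpha$, and the $\Sigma$-reduct of $\sB^-$ is a
$\T$-model of size $\kappa$.\qed
\end{proof}

\subsection{Applications to strongly finitely witnessable theories}
\label{sec-boxes}

Let $S$ be finite. A \emph{box} is a class of sizes $\kappa$ defined by a finite
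conjunction of conditions of the form $\kappa(\s)\ge m$ or $\kappa(\s)<m$, with
$m\in\N$.

\begin{theorem}\label{thm-boxes}
Let $\T$ be a strongly finitely witnessable $\Sigma$-theory, let
$\lambda\ge|\Sigma|$ be infinite, and let $\varphi$ be quantifier-free. There is
a finite union of boxes $K\supseteq\Spec_\T(\varphi)$ such that every
$\lambda$-admissible member of $K$ lies in $\Spec_\T(\varphi)$. If $\T$ is
stably infinite, then $K$ can be chosen upward closed.
\end{theorem}
\begin{proof}
Let $\psi=\wit(\varphi)$. By Definition~\ref{def-sfw}(i), $\Spec_\T(\varphi)$ is
the union of the classes $\Spec_\T(\psi\land\delta)$, where $\delta$ ranges over
the finitely many arrangements on the variables of $\psi$ with sorts in $S$. So
it suffices to find a suitable $K_\delta$ for each $\T$-satisfiable
$\psi\land\delta$.

Let $b(\s)$ be the number of classes of sort $\s$ in $\delta$. By (ii),
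$b\in\Spec_\T(\psi\land\delta)$. Let $D$ be the set of finite sizes that lie
below some member of this spectrum. We claim that every $n\in D$ with $n\ge b$
is in the spectrum. Extend $\delta$ to an arrangement $\delta'$ by adding
$n(\s)-b(\s)$ fresh variables of each sort $\s$, each in a class of its own.
Since $n\in D$, the formula $\psi\land\delta'$ is $\T$-satisfiable. By (ii), it
holds in a $\T$-interpretation of size exactly $n$.

Dickson's lemma~\cite{Dickson} says that a subset of $\N^S$ has finitely many
minimal elements. Let $f_1,\dots,f_r$ be the minimal finite sizes outside $D$,
and let
\[
K_\delta=\{\kappa:\kappa\ge b,\text{ and }\kappa\not\ge f_j
\text{ for all }j\}.
\]
This is a finite union of boxes, and it contains $\Spec_\T(\psi\land\delta)$. If
$\kappa\in K_\delta$, then every finite $n$ with $b\le n\le\kappa$ is in $D$,
and hence in the spectrum. If $\kappa$ is also $\lambda$-admissible, then
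Theorem~\ref{thm-transfer} puts $\kappa$ in the spectrum. Finally, if $\T$ is
stably infinite, then $D$ contains all finite sizes, so $r=0$.\qed
\end{proof}

The last assertion of Theorem~\ref{thm-boxes} gives (a)$\Rightarrow$(c) in
Theorem~\ref{thm-main}. For countable signatures, we obtain a complete list of
spectra.

\begin{corollary}
The spectra of quantifier-free formulas in strongly finitely witnessable
theories over countable signatures are exactly the finite unions of boxes.
\end{corollary}
\begin{proof}
One direction is Theorem~\ref{thm-boxes} with $\lambda=\aleph_0$. Conversely,
given boxes $K_1,\dots,K_r$, take the sorts $S$ and nullary predicates
$P_1,\dots,P_r$. The axioms say that if $P_j$ holds, then the size is in $K_j$.
The spectrum of $P_1\lor\dots\lor P_r$ is then $K_1\cup\dots\cup K_r$.

Let $a_j(\s)\ge1$ be the largest lower bound that $K_j$ imposes on $\s$, or $1$
if it imposes none. Using fresh variables, the witness conjoins the equations
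$w_{\s,1}=w_{\s,1}$ and the statements that $P_j$ implies the distinctness of
$w_{\s,1},\dots,w_{\s,a_j(\s)}$. For (i), give $w_{\s,1},w_{\s,2},\dots$
distinct values for as long as the domain allows. For (ii), discard the elements
that no variable of the formula names. This preserves the upper bounds, and the
witness preserves the lower bounds.\qed
\end{proof}

In particular, strong finite witnessability alone allows the infinite sorts in
$S$ to be given arbitrary infinite cardinalities, independently and with the
sizes of the finite sorts in $S$ fixed, when the signature is countable.

\section{The existence of unicorns}\label{sec-sharp}

We first build a one-sorted unicorn. We then give a general way to turn theories
with models of all finite sizes into counterexamples, and use it to finish the
proof of Theorem~\ref{thm-main}.

\subsection{A unicorn with one sort}

\begin{theorem}\label{thm-unicorn}
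Let $\aleph_1\le\lambda\le\cont$. There is a stably infinite and strongly
finitely witnessable theory, over a one-sorted signature of cardinality
$\lambda$, that has a one-element model but no infinite model of cardinality
less than $\lambda$. In particular, it is a unicorn.
\end{theorem}

Using continuum many symbols to exclude small infinite models is a classical
idea; see~\cite{Blass}, and~\cite{PTZ} for its use in the present context. Our
task is to do so while keeping a witness function.

Let $R\subseteq\mathbb R$, and enumerate the rationals as $q_1,q_2,\dots$. Take
one sort and a binary predicate $E_r$ for each $r\in R$. Call an element $x$
\emph{$r$-special} if $\forall y.\,E_r(x,y)$. The theory $\T_R$ has the
following axioms:
\begin{itemize}
\item for $r\in R$: some element is $r$-special;
\item for $r,s\in R$ and $j\ge1$ with $r<q_j\le s$: if there are more than $2j$
elements, then no element is both $r$-special and $s$-special.
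\end{itemize}
The next lemma is proved in Appendix~\ref{app-TR}.

\begin{lemma}\label{lem-TR}
The theory $\T_R$ has the following properties.
\begin{enumerate}
\item[(1)] Every infinite model has at least $|R|$ elements.
\item[(2)] There is a model with $n$ elements for each finite $n\ge1$. It can be
chosen to extend any given structure with at most $n/2$ elements.
\item[(3)] Every finite model extends to a model with one more element.
\end{enumerate}
\end{lemma}

Add an $m$-ary predicate $Q_m$ for each $m\ge1$. Let $\U_R$ consist of $\T_R$
and the universal closures of the following conditions:
\begin{itemize}
\item if $\bar y$ and $\bar z$ list the same set, then
$Q_m(\bar y)\leftrightarrow Q_{m'}(\bar z)$;
\item if $\bar y$ lists the whole domain, then $Q_m(\bar y)$;
\item for each axiom $\chi$ of $\T_R$: if $Q_m(\bar y)$, then $\chi$ holds with
its quantifiers restricted to $\{y_1,\dots,y_m\}$.
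\end{itemize}
Call a nonempty finite set \emph{marked} if the predicates $Q_m$ hold of its
listings. A $\U_R$-model is thus a $\T_R$-model together with a family of marked
finite subsets. Each marked set induces a $\T_R$-model, and the domain is marked
if it is finite.

\begin{lemma}\label{lem-extend}
Let $Y$ be a nonempty finite subset of a $\U_R$-model $\sA$, and let
$W\supseteq Y$ be a finite set. If $Y$ is marked or $|W|\ge2|Y|$, then some
$\U_R$-model with domain $W$ induces the same structure on $Y$ as $\sA$ does.
\end{lemma}
\begin{proof}
Extend the relations $E_r$ on $Y$ to a $\T_R$-model on $W$. This is possible by
repeated use of Lemma~\ref{lem-TR}(3) if $Y$ is marked, and by
Lemma~\ref{lem-TR}(2) otherwise. Mark $W$ and those subsets of $Y$ that are
marked in $\sA$. No subset of $Y$ gains a mark, since $W=Y$ is possible only if
$Y$ was already marked.\qed
\end{proof}

\begin{proof}[Theorem~\ref{thm-unicorn}]
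Take $\U_R$ with $|R|=\lambda$. The assertions about cardinalities follow from
Lemma~\ref{lem-TR}. Let $\varphi$ be quantifier-free with variables
$x_1,\dots,x_k$, where we ensure $k\ge1$ by adding a dummy variable if needed.
If $\varphi$ is $\U_R$-satisfiable, then Lemma~\ref{lem-extend}, applied to the
set of values of the $x_i$, satisfies it in arbitrarily large finite models. By
compactness, $\U_R$ is stably infinite.

With fresh variables $w_1,\dots,w_{2k}$, define
\[
\wit(\varphi)=\varphi\land\Bigl(\bigwedge_{i=1}^{k}\bigvee_{j=1}^{2k}
x_i=w_j\Bigr)\land
\Bigl(Q_{2k}(\bar w)\lor\bigwedge_{i<j}w_i\ne w_j\Bigr).
\]
For condition (i), suppose $\varphi$ holds. If the domain has at least $2k$
elements, give the $w_j$ distinct values that include those of the $x_i$.
Otherwise, let $\bar w$ list the domain, which is marked. In both cases
$\wit(\varphi)$ holds. The converse implication is clear.

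For condition (ii), suppose a $\U_R$-interpretation satisfies
$\wit(\varphi)\land\delta_V$. Let $X\subseteq H\subseteq W$ be the sets of
values of the $x_i$, of the $w_j$, and of all variables of this formula. If $H$
is marked, apply Lemma~\ref{lem-extend} with $Y=H$. Otherwise the $w_j$ are
distinct, so $|W|\ge2k\ge2|X|$, and we apply it with $Y=X$. Keep the values of
the variables. In either case this preserves $\varphi$, all equalities and
disequalities between variables, and a true disjunct of the last conjunct of
$\wit(\varphi)$. So $\wit(\varphi)\land\delta_V$ holds in a
$\U_R$-interpretation with domain $W$.\qed
\end{proof}

\subsection{Hiding a theory behind quantifiers}

With one sort outside $S$, the axioms of a theory can be made invisible to
quantifier-free formulas.

\begin{lemma}\label{lem-hide}
Let $\lambda$ be infinite. Let $\T_0$ be a theory over a signature of
cardinality at most $\lambda$, with set of sorts $S$ and no function symbols.
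Suppose $\T_0$ has a model of every finite size but none of size $\kappa$. Then
(b) of Theorem~\ref{thm-main} fails, and so does (c) if $S$ is finite.
\end{lemma}
\begin{proof}
Add a sort $\star\notin S$. Replace each predicate $P$ other than equality by a
predicate $P'$ with two more arguments of sort $\star$. Obtain $\T$ from $\T_0$
by replacing each atom $P(\bar x)$ with
$\exists z{:}\star.\,\forall z'{:}\star.\,P'(\bar x,z,z')$. These formulas
define a $\T_0$-model of the same size inside any $\T$-model. So $\T$ has no
model of size $\kappa$.

Let $\A$ be any interpretation that satisfies a quantifier-free formula
$\varphi$. For each sort $\s$, let $X_\s$ be the set of values of the variables
of $\varphi$ of that sort. We claim that $\Spec_\T(\varphi)$ contains every
finite size $n$ with $n(\s)\ge|X_\s|$ for all $\s\in S$, and that the variables
of $\varphi$ can keep their values.

Take a $\T_0$-model $\sB$ of size $n$ with $X_\s\subseteq\s^\sB$ for all
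$\s\in S$. Give $\star$ the domain $X_\star\cup\{z_0\}$, where $z_0$ is new.
Define $P'$ as follows. On tuples with all entries in the sets $X_\s$, it agrees
with $\A$. On tuples $(\bar a,z_0,z')$, it holds exactly when $P(\bar a)$ holds
in $\sB$. On all other tuples, it is false. The first clause preserves
$\varphi$. Since $P'(\bar a,z,z_0)$ is false for $z\ne z_0$, the formula that
replaces $P$ defines $P^\sB$. This proves the claim.

Taking $n(\s)=\max\{1,|X_\s|\}$ shows that $\T$ is stably finite, and taking
larger $n$ shows that it is finitely smooth. If $S$ is finite, then $\T$ is
stably infinite by the claim and compactness. In that case
$\wit(\varphi)=\varphi\land\bigwedge_{\s\in S}w_\s=w_\s$, with fresh $w_\s$, is
a witness: apply the claim to $\wit(\varphi)\land\delta_V$ with $n(\s)=|X_\s|$.

Finally, the claim gives a $\T$-model in which every sort in $S$ is a singleton.
Hence $\T$ is not smooth at $\kappa$.\qed
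\end{proof}

\subsection{Admissibility is necessary}\label{sec-necessity}

We now prove (b)$\Rightarrow$(a) and (c)$\Rightarrow$(a). Suppose $\kappa$ is
not $\lambda$-admissible. Then there is $\tau\in S$ such that
$\mu=\kappa(\tau)$ is infinite and
\[
\mu^+\le\min\{\lambda,\ d_\kappa(\mu)^{\aleph_0}\}.
\]
It suffices to find a theory $\T_0$ as in Lemma~\ref{lem-hide}.

If $\mu<\cont$, choose $R\subseteq\mathbb R$ with $|R|=\mu^+$. Let $\T_0$ be
$\T_R$ on the sort $\tau$, with only equality on the other sorts. This works by
Lemma~\ref{lem-TR}.

Suppose $\mu\ge\cont$. Then $d_\kappa(\mu)$ is uncountable, so it equals the
number of infinite values of $\kappa$ below $\mu$. Let $D\subseteq S$ contain
one sort for each of these values, and choose $R\subseteq D^\N$ with
$|R|=\mu^+$. The plan is to attach to each $\eta\in R$ an element of sort $\tau$
that records the sizes of as many of the sorts $\eta_0,\eta_1,\dots$ as
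possible. Coding sequences inside finite sets is also the idea
behind~\cite{Sh70}.

\paragraph{The coding.}
Code finite sequences of positive integers by $\#()=0$ and
$\#(\bar a,a)=(\#\bar a+a)^2+a$. From the latter number we recover $\#\bar a+a$
as the integer part of the square root, and then $a$ and $\#\bar a$. So the
coding is injective. Codes strictly increase when a sequence is extended. For
each $k$, the code $\#(a_0,\dots,a_k)$ is a polynomial in the $a_i$, so there is
an integer $g_k\ge1$ with
\begin{equation}\label{eq-code}
\#(a_0,\dots,a_k)\le(a_0\cdots a_k)^{g_k}
\qquad\text{whenever all }a_i\ge2 .
\end{equation}

\paragraph{The theory.}
The signature has the sorts $S$ and a unary predicate $P_\eta$ on $\tau$ for
each $\eta\in R$. It also has a predicate $F_{\bar\rho,\s}$ of arity
$(\bar\rho,\s)$ for each nonempty finite tuple $\bar\rho$ of sorts and each sort
$\s$. Its cardinality is at most $|S|+\mu^+\le\lambda$. Let $[\bar\rho\prec\s]$
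be the sentence saying that $F_{\bar\rho,\s}$ is \emph{not} the graph of a
function from the product of the sorts $\bar\rho$ onto $\s$. This sentence holds
in every structure where that product has smaller cardinality than $\s$.

For distinct $\eta,\nu\in R$, let $k$ be least with $\eta_k\ne\nu_k$. Let
$\chi_{\eta,\nu}$ be the conjunction of the following sentences:
\begin{enumerate}
\item[(1)] each of $\eta_0,\dots,\eta_k,\nu_0,\dots,\nu_k$ has at least two
elements;
\item[(2)] $[\bar\rho\prec\tau]$, where $\bar\rho$ is $(\eta_0,\dots,\eta_k)$
repeated $g_k$ times, and likewise for $\nu$;
\item[(3)] $[\eta_k\prec\nu_k]\lor[\nu_k\prec\eta_k]$.
\end{enumerate}
The axioms of $\T_0$ are, for all distinct $\eta,\nu\in R$,
\[
\exists x.\,P_\eta(x)\qquad\text{and}\qquad
\chi_{\eta,\nu}\rightarrow\neg\exists x.\,(P_\eta(x)\land P_\nu(x)).
\]

\paragraph{There is no model of size $\kappa$.}
In a structure of size $\kappa$, the sorts in $D$ have distinct infinite
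cardinalities, and their finite products have cardinality less than $\mu$. So
every $\chi_{\eta,\nu}$ holds. The axioms would then give $\mu^+$ disjoint
nonempty subsets of a set of cardinality $\mu$.

\paragraph{There is a model of every finite size $n$.}
Give each sort $\s$ the domain $\{0,\dots,n(\s)-1\}$. Let $F_{\bar\rho,\s}$ be
the graph of a surjection if one exists, and let it be empty otherwise. Then
$[\bar\rho\prec\s]$ holds exactly when $\prod_i n(\rho_i)<n(\s)$. Among the
initial segments of $(n(\eta_0),n(\eta_1),\dots)$ with code less than $n(\tau)$,
there is a longest, possibly the empty one. Let $P_\eta$ hold of its code and of
nothing else.

Suppose $\chi_{\eta,\nu}$ holds. By its first two clauses and the
bound~\eqref{eq-code}, the segments chosen for $\eta$ and $\nu$ both include
position $k$. By its third clause, they differ there. So their codes differ, and
$P_\eta$ and $P_\nu$ are disjoint. This completes the proof of
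Theorem~\ref{thm-main}.\qed

\begin{remark}\label{rem-sort}
When $\mu<\cont$, the extra sort of Lemma~\ref{lem-hide} is not needed to refute
(b). Put $\U_R$ on the sort $\tau$, with $|R|=\mu^+$, and only equality on the
other sorts. The theory $\U_R$ is stably finite and finitely smooth by
Theorem~\ref{thm-boxes}, since finite sizes are always admissible. The resulting
theory inherits both properties, because a conjunction of literals splits into
independent parts, one for each sort.
\end{remark}

\section{Conclusion}\label{sec-conclusion}

We determined the sizes at which the smoothness theorems of~\cite{PTZB} hold,
for every cardinality of the signature. We also showed that unicorns first
appear at $\aleph_1$ symbols, and we described the spectra of strongly finitely
witnessable theories that need not be stably infinite.

Our counterexamples above the continuum use one sort outside $S$, as the setting
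of~\cite{PTZB} permits. One could instead require $S$ to be the set of all
sorts. Admissibility then still implies (b). By Remark~\ref{rem-sort}, it is
also still necessary when $\kappa$ takes at most $\cont$ values. We do not claim
necessity in that restricted setting when $\kappa$ takes more values.

\begin{thebibliography}{99}

\bibitem{Blass}
Blass, A.: Theories without countable models. J. Symbolic Logic \textbf{37},
562--568 (1972)

\bibitem{Dickson}
Dickson, L.E.: Finiteness of the odd perfect and primitive abundant numbers with
$n$ distinct prime factors. Amer. J. Math. \textbf{35}, 413--422 (1913)

\bibitem{EM}
Ehrenfeucht, A., Mostowski, A.: Models of axiomatic theories admitting
automorphisms. Fund. Math. \textbf{43}, 50--68 (1956)

\bibitem{JB}
Jovanovi\'c, D., Barrett, C.: Polite theories revisited. Tech. Rep. TR2010-922,
New York University (2010)

\bibitem{Kop}
Koppelberg, S.: Cardinalities of ultraproducts of finite sets. J. Symbolic Logic
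\textbf{45}, 574--584 (1980)

\bibitem{Kunen}
Kunen, K.: Set Theory: An Introduction to Independence Proofs. North-Holland
(1980)

\bibitem{Marker}
Marker, D.: Model Theory: An Introduction. Graduate Texts in Mathematics,
vol.~217. Springer (2002)

\bibitem{NO}
Nelson, G., Oppen, D.C.: Simplification by cooperating decision procedures. ACM
Trans. Program. Lang. Syst. \textbf{1}(2), 245--257 (1979)

\bibitem{PTZ}
Przybocki, B., Toledo, G.V., Zohar, Y.: Shininess, strong politeness, and
unicorns. arXiv:2507.04445 (2025)

\bibitem{PTZB}
Przybocki, B., Toledo, G., Zohar, Y., Barrett, C.: The nonexistence of unicorns
and many-sorted L\"owenheim--Skolem theorems. arXiv:2406.18912 (2024)

\bibitem{RRZ}
Ranise, S., Ringeissen, C., Zarba, C.G.: Combining data structures with
nonstably infinite theories using many-sorted logic. In: FroCoS. LNAI,
vol.~3717, pp. 48--64. Springer (2005)

\bibitem{Sh70}
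Shelah, S.: On the cardinality of ultraproduct of finite sets. J. Symbolic Logic
\textbf{35}, 83--84 (1970)

\bibitem{Sh75}
Shelah, S.: A two-cardinal theorem. Proc. Amer. Math. Soc. \textbf{48}, 207--213
(1975)

\bibitem{Sh1026}
Shelah, S.: The spectrum of ultraproducts of finite cardinals for an
ultrafilter. arXiv:1312.6780

\bibitem{Sik}
Sikorski, R.: A theorem on extension of homomorphisms. Ann. Soc. Polon. Math.
\textbf{21}, 332--335 (1948)

\bibitem{TZB}
de~Toledo, G.V., Zohar, Y., Barrett, C.: Combining combination properties: An
analysis of stable infiniteness, convexity, and politeness. In: CADE. LNCS,
vol.~14132, pp. 522--541. Springer (2023)

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem-proj}}\label{app-proj}

By recursion on $\beta\le\theta$, we construct homomorphisms
$p^\beta_\alpha:\BA_\beta\to\BA_\alpha$ for $\alpha\le\beta$. We require that
$p^\beta_\alpha$ be the identity on $\BA_\alpha$, that
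$p^\gamma_\alpha\circ p^\beta_\gamma=p^\beta_\alpha$ for
$\alpha\le\gamma\le\beta$, and that $p^{\alpha+1}_\alpha(e_{\alpha,q})=0$. The
maps $\pi_\alpha=p^\theta_\alpha$ then satisfy (P1)--(P3). At each stage,
$p^\beta_\beta$ is the identity.

\paragraph{Successor stages.}
Let $J$ be the ideal of $\BA_{\beta+1}$ generated by the sets $e_{\beta,q}$. The
coordinate $x_\beta$ is bounded on each member of $J$ and unbounded on each
nonempty member of $\BA_\beta$. So the quotient map
$g:\BA_{\beta+1}\to\BA_{\beta+1}/J$ is injective on $\BA_\beta$. By
Lemma~\ref{lem-sikorski}, the inverse map $g(\BA_\beta)\to\BA_\beta$ extends to
a homomorphism $f:\BA_{\beta+1}/J\to\BA_\beta$. Let
$p^{\beta+1}_\alpha=p^\beta_\alpha\circ f\circ g$ for $\alpha\le\beta$.

\paragraph{Limit stages.}
Let $\beta$ be a limit ordinal. The indices $\alpha,\gamma,\zeta$ below are less
than $\beta$. Consider the Boolean algebra
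\[
\mathfrak L=\Bigl\{c\in\prod_{\alpha<\beta}\BA_\alpha:
p^\gamma_\alpha(c_\gamma)=c_\alpha\text{ whenever }\alpha\le\gamma\Bigr\}.
\]
We claim that $\mathfrak L$ is complete. Given $X\subseteq\mathfrak L$, let $Z$
be the set of all $z$ in the product such that
\begin{itemize}
\item $z_\alpha\le p^\gamma_\alpha(z_\gamma)$ whenever $\alpha\le\gamma$, and
\item $z\le u$ for every upper bound $u\in\mathfrak L$ of $X$.
\end{itemize}
Then $X\subseteq Z$. The coordinatewise supremum $c$ of $Z$ belongs to $Z$,
because the maps $p^\gamma_\alpha$ are monotone. Define
\[
c'_\alpha=\bigvee_{\zeta\ge\alpha}p^\zeta_\alpha(c_\zeta),
\]
with the supremum taken in $\BA_\alpha$. Since $c\in Z$, the terms increase with
$\zeta$. So for $\alpha\le\gamma$,
\[
p^\gamma_\alpha(c'_\gamma)\ \ge\ \bigvee_{\zeta\ge\gamma}
p^\zeta_\alpha(c_\zeta)\ =\ c'_\alpha .
\]
If $u\in\mathfrak L$ is an upper bound of $X$, then
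$p^\zeta_\alpha(c_\zeta)\le p^\zeta_\alpha(u_\zeta)=u_\alpha$, so $c'\le u$.
Thus $c'\in Z$, and therefore $c'\le c$. This gives
$p^\gamma_\alpha(c_\gamma)\le c_\alpha$ whenever $\alpha\le\gamma$, so
$c\in\mathfrak L$. Hence $c$ is the least upper bound of $X$ in $\mathfrak L$,
which proves the claim.

Define $j:\bigcup_{\gamma<\beta}\BA_\gamma\to\mathfrak L$ by
$j(a)_\alpha=p^\gamma_\alpha(a)$, for any $\gamma\ge\alpha$ with
$a\in\BA_\gamma$. The choice of $\gamma$ does not matter: for $\zeta\ge\gamma$
we have
$p^\zeta_\alpha(a)=p^\gamma_\alpha(p^\zeta_\gamma(a))=p^\gamma_\alpha(a)$. The
map $j$ is a homomorphism, and by Lemma~\ref{lem-sikorski} it extends to
$\BA_\beta$. Let $p^\beta_\alpha$ be coordinate $\alpha$ of the extension. It is
the identity on $\BA_\alpha$ by the definition of $j$, and the composition rule
holds by the definition of $\mathfrak L$.\qed

\section{Proof of Lemma~\ref{lem-TR}}\label{app-TR}

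Any two reals are separated by a rational. So in an infinite model, no element
is special for two different indices. This proves (1).

For finite $n\ge1$, the points $q_j$ with $2j<n$ divide $\mathbb R$ into
$\lceil n/2\rceil$ intervals, where each such point belongs to the interval on
its right. Call these intervals the \emph{$n$-cells}. A structure with $n$
elements is a $\T_R$-model exactly when every index has a special element and
indices in different $n$-cells have no special element in common.

For (2), start with a structure on $k\le n/2$ elements, allowing $k=0$. Add
$n-k\ge\lceil n/2\rceil$ new elements, and assign a different new element $z_C$
to each $n$-cell $C$. For $r\in C\cap R$, add to $E_r$ all pairs $(z_C,y)$ and
nothing else. No old element is related to a new one, so $z_C$ is the only
$r$-special element. The result is a model.

For (3), take a model with $n$ elements. Passing from $n$-cells to
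$(n+1)$-cells splits at most one cell in two. Let $C$ be one of the two parts,
or let $C=\emptyset$ if no cell is split. Add one new element $z$. For
$r\in R\cap C$, add to $E_r$ all pairs $(z,y)$, including $(z,z)$. Then $z$ is
the only $r$-special element. For $r\in R\setminus C$, add to $E_r$ the pairs
$(x,z)$ with $x\ne z$. Then the $r$-special elements are the same as before. Two
indices outside $C$ that lie in different $(n+1)$-cells also lie in different
$n$-cells, so the result is a model.\qed

\end{document}
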